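\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\me}{\mathcal E}
\newcommand{\md}{\mathcal D}
\newcommand{\ma}{\mathcal A}
\newcommand{\PP}{\mathcal P_2}
\newcommand{\EE}{\mathbb E}

\title[Optimal error estimates for the large friction limit]{Optimal error estimates for the large friction limit of Vlasov equation with semiconvex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

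\begin{abstract}
We consider a Vlasov type equation with friction of strength $1/\e$, local alignment, and confinement and interaction potentials. We prove that its spatial density stays within $\mathcal O(\e)$ of the solution to the aggregation equation in $2$-Wasserstein distance. The potentials are only assumed to be semiconvex, so the forces may be discontinuous and the limit may develop Dirac masses. The initial velocities need not be well prepared, the strengths of the forces and of the alignment are arbitrary, and the bound is uniform in time when the energy is convex. This improves the time-averaged $\mathcal O(\sqrt\e)$ bound that Carrillo and Choi obtained for small smooth forces. We also find the optimal rate in phase space. Examples show that the rates are attained, and that semiconvexity cannot be replaced by H\"older continuity of the force. The proof compares the kinetic solution with an exponentially weighted average over the future of the limit.
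\end{abstract}

\maketitle

\section{Introduction}
Let $f^\e=f^\e(x,v,t)$ be a probability distribution of particles on $\R^d\times\R^d$ evolving according to
\begin{equation}\label{kin}
\pa_t f^\e+v\cdot\nabla_x f^\e-\frac1\e\nabla_v\cdot\big((v+\nabla V+\nabla W\star\rho^\e)f^\e\big)=\beta\,\nabla_v\cdot\big((v-u^\e)f^\e\big)
\end{equation}
from an initial datum $f_0^\e$, where
\[
\rho^\e=\int_{\R^d}f^\e\,dv\quad\mbox{and}\quad \rho^\e u^\e=\int_{\R^d}vf^\e\,dv .
\]
The particles feel a linear friction, a confinement potential $V$, and an interaction potential $W$. The right hand side is the local alignment of \cite{KMT}, with a strength $\beta\ge0$ that may depend on $\e$ in any way. As $\e\to0$, friction formally balances the potential forces, and one expects $\rho^\e$ to approach a solution of the aggregation equation
\begin{equation}\label{agg}
\pa_t\bar\rho+\nabla_x\cdot(\bar\rho\bar u)=0,\qquad \bar u=-\nabla V-\nabla W\star\bar\rho .
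\end{equation}
This is the gradient flow, for the $2$-Wasserstein distance $W_2$ on the space $\PP(\R^d)$ of probability measures with finite second moment, of the energy
\[
\me(\rho):=\int_{\R^d}V\,d\rho+\frac12\int_{\R^d\times\R^d}W(x-y)\,d\rho(x)d\rho(y).
\]
Our aim is to find the exact order of the error under the convexity assumption that makes this gradient flow well posed.

Limits of this type were first justified by compactness \cite{FS,FST,Jab}. Carrillo and Choi \cite{CC20} obtained the quantitative bound
\begin{equation}\label{old}
\int_0^TW_2^2(\rho^\e(t),\bar\rho(t))\,dt\le\mathcal O(\e)+CW_2^2(\rho^\e_0,\bar\rho_0).
\end{equation}
They assume that $\beta$ is of order $1/\e$, that $V$ is quadratic, that $\nabla W$ is bounded together with $[d/2]+1$ derivatives, and that $\me$ is uniformly convex. They also need a factor $\kappa$ in front of the potentials, which we have absorbed into $V$ and $W$, to be small. Their proof passes through strong solutions of the pressureless Euler system and uses the overdamped limit of Carrillo, Choi and Tse \cite{CCT}.

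Later works rely on modulated energies. For the pressureless Euler system with large damping coefficient, Choi \cite{Choi} proved
\[
\sup_{0\le t\le T}W_2^2(\rho^\e(t),\bar\rho(t))\le C\Big(W_2^2(\rho_0^\e,\bar\rho_0)+\e\int_{\R^d}|u_0^\e-\bar u_0|^2\,d\rho^\e_0+\e^2\Big).
\]
This gives an error of order $\e$ for well-prepared velocities, and of order $\sqrt\e$ otherwise. Particle systems are treated in \cite{CC21}, and \eqref{kin} with $\beta=0$ and Riesz kernels is treated by Choi and Jung \cite{CJ}. These estimates hold on bounded time intervals and require $\bar u$ to be Lipschitz. That requirement excludes pointy potentials such as $W=|x|$ or $W=1-e^{-|x|}$, for which \eqref{agg} forms Dirac masses in finite time but remains globally well posed \cite{CDFLS}. For such potentials a rate is known for a different relaxation, of Jin--Xin type, in one dimension \cite{FLTV}. We are not aware of a rate for \eqref{kin}.

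Our strategy is easiest to see for the equations $\e\ddot x+\dot x=-\nabla E(x)$ and $\dot y=-\nabla E(y)$ with $E$ convex. Comparing $x$ and $y$ at equal times gives
\[
\frac d{dt}\Big(\frac12|x-y|^2+\e\,\dot x\cdot(x-y)\Big)\le\e\,\dot x\cdot(\dot x-\dot y).
\]
Together with the energy bounds this yields $|x-y|=\mathcal O(\sqrt\e)$. The usual way to do better is to differentiate the force in time, which is not possible for us. Instead we introduce the forward average $\ma[F](t)=\e^{-1}\int_t^\infty e^{-(s-t)/\e}F(s)\,ds$. It turns out that
\begin{equation}\label{toy}
\frac12|x-y|^2+\e\,\dot x\cdot(x-\ma[y])+\e\big(E(x)-\ma[E(y)]\big)+\frac{\e^2}2|\dot x|^2
\end{equation}
is nonincreasing, and it is initially of size $\e^2$. This functional can be written in terms of distances and energies alone, so it has a counterpart in $\PP(\R^d)$. The alignment drops out of that counterpart once the couplings are suitably chosen.

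Several ingredients come from earlier work. The second order inequality for $W_2^2$ in Lemma \ref{lem_kin} is a kinetic version of an inequality proved in \cite{CCT} for Euler flows with Lipschitz velocity. Gaining half an order by combining convexity with energy dissipation is familiar from the implicit Euler scheme \cite{NSV,Rul}. Exponential weights on the future appear in the elliptic regularization of gradient flows \cite{RSSS}, and lifting $\me$ to a space of random variables is a standard device \cite{CSS,FKS}. Optimal estimates for linear equations in Hilbert spaces are given in \cite{CH}. To our knowledge, the monotonicity of \eqref{toy} is new.

Our only assumption on the potentials is the following.
\begin{itemize}
\item[{\bf(H)}] $V,W:\R^d\to\R$, $W$ is even, and $V-c_V|x|^2/2$ and $W-c_W|x|^2/2$ are convex for some $c_V,c_W\in\R$.
\end{itemize}
We set
\[
\lambda:=c_V+\min\{c_W,0\}\quad\mbox{and}\quad \ell:=\max\{-\lambda,0\}.
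\]
Where the potentials are not differentiable, $\nabla V$ and $\nabla W$ denote fixed Borel selections of their subdifferentials, with $\nabla W$ odd. By the solution of \eqref{agg} we mean the gradient flow of $\me$; see Proposition \ref{prop_gf} and Section \ref{sec_wp}. The slope of the energy is
\[
|\pa\me|(\rho):=\limsup_{\mu\to\rho}\frac{(\me(\rho)-\me(\mu))_+}{W_2(\rho,\mu)},
\]
with $|\pa\me|(\rho)=\infty$ if $\me(\rho)=\infty$. By Lemma \ref{lem_cvx}, it is at most $\|\nabla V+\nabla W\star\rho\|_{L^2(\rho)}$ whenever $|\nabla V|+|\nabla W|\star\rho\in L^2(\rho)$. In particular, if the forces grow at most linearly, the slope is controlled by the second moment.

\begin{definition}\label{def_sol}
A solution of \eqref{kin} on $[0,T]$ is a narrowly continuous curve $f^\e:[0,T]\to\PP(\R^d\times\R^d)$ that satisfies
\[
\int_0^T\int_{\R^d\times\R^d}\big(|v|^2+|\nabla V|^2+(|\nabla W|\star\rho^\e)^2\big)\,df^\e(t)\,dt<\infty
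\]
and solves \eqref{kin} in the sense of distributions.
\end{definition}

\begin{theorem}\label{thm_main}
Assume {\bf(H)}, and let $\beta\ge0$ and $\e>0$ with $4\e\ell\le1$. Let $f^\e$ be a solution of \eqref{kin} on $[0,T]$, and let $\bar\rho$ be the solution of \eqref{agg} with datum $\bar\rho_0\in\PP(\R^d)$. Set $K_0:=\int|v|^2\,df^\e_0$ and $S_0:=|\pa\me|(\rho_0^\e)$. Then for all $t\in[0,T]$,
\begin{equation}\label{main}
W_2(\rho^\e(t),\bar\rho(t))\le e^{-\lambda t}W_2(\rho^\e_0,\bar\rho_0)+\e\,e^{\ell t}\Big(\sqrt{K_0}+(10+17\ell t)S_0\Big).
\end{equation}
If $\lambda>0$ and $\e\lambda\le1$, then also
\begin{equation}\label{decay}
W_2(\rho^\e(t),\bar\rho(t))\le e^{-\lambda t}W_2(\rho^\e_0,\bar\rho_0)+C\e\,e^{-c\lambda t}\big(\sqrt{K_0}+S_0\big),
\end{equation}
where $C,c>0$ are absolute constants.
\end{theorem}

Our second result concerns the full distribution. Let $\bar f(t):=(\mathrm{id},\bar u(t))\#\bar\rho(t)$ be the monokinetic measure carried by the limit.

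\begin{theorem}\label{thm_phase}
In the setting of Theorem \ref{thm_main}, suppose that $\e\le\min\{1,T/2\}$ and
\[
K_0+S_0+|\pa\me|(\bar\rho_0)+\e^{-1}W_2(\rho^\e_0,\bar\rho_0)\le\Lambda .
\]
Then, with $C$ depending only on $\Lambda$, $T$, and $\lambda$,
\[
\sup_{0\le t\le T}|\me(\rho^\e(t))-\me(\bar\rho(t))|+\int_0^TW_2^2(f^\e(t),\bar f(t))\,dt\le C\e .
\]
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{CC20} we have $\lambda>0$, and $K_0$ and $S_0$ are bounded. Thus \eqref{decay} replaces $\mathcal O(\e)$ in \eqref{old} by $\mathcal O(\e^2)$, pointwise in time and with constants independent of $T$. No smallness of $\kappa$ is needed.
\end{remark}

\begin{remark}
For every $\ell>0$, the term $\sqrt{K_0}+(10+17\ell t)S_0$ in \eqref{main} cannot be replaced by anything smaller than $\sqrt{K_0}+(1+\ell t)S_0$. The estimate fails for a potential of class $\mathcal C^{1,\alpha}$ that is not semiconvex, for every $\alpha<1$ and even with smooth data. If only the initial energy is bounded, the optimal order is $\sqrt\e$. These facts are proved in Corollary \ref{cor_en} and Section \ref{sec_opt}. Theorem \ref{thm_main} extends to the repulsive Coulomb potential in one dimension (Proposition \ref{prop_1d}). It does not cover Coulomb or Riesz kernels in dimension $d\ge2$, for which we refer to \cite{CJ}.
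\end{remark}

Section \ref{sec_est} contains the basic comparison between \eqref{kin} and \eqref{agg}. The two theorems are deduced from it in Section \ref{sec_lim}. Section \ref{sec_opt} presents the examples, and Section \ref{sec_wp} relates our notions of solution to the available existence theory.

\section{Quantitative error estimate between \eqref{kin} and \eqref{agg}}\label{sec_est}

In this section {\bf(H)} holds, $4\e\ell\le1$, $f^\e$ is a solution of \eqref{kin} on $[0,T]$, and $\bar\rho$ is a solution of \eqref{agg} on $[0,\infty)$ whose initial datum has finite slope. We write
\begin{gather*}
w(t):=W_2(\rho^\e(t),\bar\rho(t)),\qquad K(t):=\int|v|^2\,df^\e(t),\qquad S(t):=|\pa\me|(\bar\rho(t)),\\
\phi(t):=\me(\rho^\e(t)),\qquad\psi(t):=\me(\bar\rho(t)),\qquad N:=w^2+\e^2K+\e|\phi-\psi|+\e^2S^2 .
\end{gather*}
The next three subsections prove the following proposition.

\begin{proposition}\label{prop_main}
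For $t\in[0,T]$ we have
\begin{equation}\label{est_w}
w(t)\le e^{\ell t}\Big(w(0)+\e\sqrt{K(0)}+\sqrt{2\e(\phi(0)-\psi(0))_+}+\e(10+17\ell t)S(0)\Big).
\end{equation}
Moreover, with an absolute constant $C$ and the dissipation $\md\ge0$ defined in \eqref{def_D},
\begin{equation}\label{est_N}
N(t)+\int_0^t\big(\md+\lambda_+w^2\big)\,dr\le C(1+\ell t)^2e^{2\ell t}N(0).
\end{equation}
\end{proposition}

\subsection{Convexity of the energy}
Given a probability space $\Omega$, we denote by $\|\cdot\|$ and $\lal\cdot,\cdot\ral$ the norm and inner product of $L^2(\Omega;\R^d)$. For $X$ in this space, $\me(X)$ is the energy of the law of $X$.

\begin{lemma}\label{lem_cvx}
The functional $X\mapsto\me(X)-\frac\lambda2\|X\|^2$ is convex and lower semicontinuous, with values in $(-\infty,\infty]$. Suppose that $X$ has law $\rho$ and $|\nabla V|+|\nabla W|\star\rho\in L^2(\rho)$, and set $\xi:=\nabla V+\nabla W\star\rho$. Then $\me(X)<\infty$ and
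\begin{equation}\label{subgrad}
\me(Z)\ge\me(X)+\lal\xi(X),Z-X\ral+\frac\lambda2\|Z-X\|^2\quad\mbox{for all }Z\in L^2(\Omega;\R^d).
\end{equation}
\end{lemma}
\begin{proof}
Let a prime denote an independent copy, so that $\me(X)=\EE V(X)+\frac12\EE W(X-X')$. The convex functions in {\bf(H)} have affine minorants, so by Fatou's lemma they contribute convex, lower semicontinuous terms. The remaining quadratic part is
\[
\frac{c_V}2\|X\|^2+\frac{c_W}2\big(\|X\|^2-|\EE X|^2\big),
\]
which exceeds $\frac\lambda2\|X\|^2$ by a nonnegative quadratic form. This proves the first claim.

Next, write the subgradient inequality for $V$ between $X$ and $Z$, and that for $W$ between $X-X'$ and $Z-Z'$, and take expectations. The linear terms are integrable by assumption. Since $\nabla W$ is odd, they add up to $\lal\xi(X),Z-X\ral$. The quadratic terms are bounded below as before, and \eqref{subgrad} follows. The choice $Z=0$ shows that $\me(X)<\infty$.
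\end{proof}

Thus $\me$ is lower semicontinuous on $\PP(\R^d)$, bounded below by $-C(1+\int|x|^2d\rho)$, and $\lambda$-convex along the interpolation induced by any coupling, in particular along generalized geodesics. Its domain contains the finitely supported measures and is therefore dense. Hence the theory of \cite{AGS} applies. By \cite[Theorem 2.4.9]{AGS},
\begin{equation}\label{slope}
\me(\mu)-\me(\nu)\le|\pa\me|(\mu)W_2(\mu,\nu)+\frac\ell2W_2^2(\mu,\nu)
\end{equation}
whenever $\mu$ has finite slope. The following statement collects parts of \cite[Theorems 2.4.15, 4.0.4, 8.3.1 and 11.2.1]{AGS} and \cite[Theorem 3.5]{MS}.

\begin{proposition}\label{prop_gf}
For each $\bar\rho_0\in\PP(\R^d)$ there is a unique continuous curve $\bar\rho:[0,\infty)\to\PP(\R^d)$ that starts at $\bar\rho_0$, is locally absolutely continuous on $(0,\infty)$, and satisfies
\begin{equation}\label{evi}
\frac12\frac d{ds}W_2^2(\bar\rho(s),\mu)+\frac\lambda2W_2^2(\bar\rho(s),\mu)\le\me(\mu)-\me(\bar\rho(s))\quad\mbox{for a.e. }s>0,
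\end{equation}
for every $\mu$ of finite energy. It has the following properties.
\begin{itemize}
\item[(i)] The distance between two such curves at time $s$ is at most $e^{-\lambda s}$ times their initial distance.
\item[(ii)] The slope $S(s)$ is finite for $s>0$, and $e^{\lambda s}S(s)$ is nonincreasing on $[0,\infty)$.
\item[(iii)] The curve solves the continuity equation with a velocity $\bar u$ such that $\|\bar u(s)\|_{L^2(\bar\rho(s))}=S(s)$ for a.e. $s$. If $\me(\bar\rho_0)<\infty$, then for $0\le s_1\le s_2$,
\[
W_2(\bar\rho(s_1),\bar\rho(s_2))\le\int_{s_1}^{s_2}S\,ds,\qquad\psi(s_1)-\psi(s_2)=\int_{s_1}^{s_2}S^2\,ds .
\]
\end{itemize}
\end{proposition}

\subsection{A second order variational inequality}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a narrowly continuous solution of a continuity equation, whose velocity field is square integrable against the solution in space and time, is the family of time marginals of a probability measure on the integral curves of that field.

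Set $\xi_t:=\nabla V+\nabla W\star\rho^\e(t)$. Since $\int|u^\e|^2d\rho^\e\le K$, the principle applies to \eqref{kin} in $\R^{2d}$. It gives a process $X\in H^2(0,T;L^2(\Omega;\R^d))$ such that $(X_t,\dot X_t)$ has law $f^\e(t)$ for every $t$, and
\begin{equation}\label{newton}
\e\ddot X_t+\dot X_t=-\xi_t(X_t)-\e\beta\big(\dot X_t-u^\e(X_t,t)\big),\qquad u^\e(X_t,t)=\EE[\dot X_t\,|\,X_t].
\end{equation}
In particular, $K=\|\dot X\|^2$ is absolutely continuous and
\begin{equation}\label{speed}
W_2(\rho^\e(t_1),\rho^\e(t_2))\le\int_{t_1}^{t_2}\sqrt K\,dt\quad\mbox{for }t_1\le t_2 .
\end{equation}

\begin{lemma}\label{lem_kin}
The function $\phi$ is finite and absolutely continuous on $[0,T]$, and
\begin{equation}\label{energy}
\frac d{dt}\Big(\frac\e2K+\phi\Big)\le-K\quad\mbox{a.e.}
\end{equation}
For every $\mu$ of finite energy, $h(t):=\frac12W_2^2(\rho^\e(t),\mu)$ is the sum of a concave function and a $W^{2,1}$ function, and
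\begin{equation}\label{evi2}
\e h''+h'+\lambda h\le\me(\mu)-\phi+\e K\quad\mbox{as measures on }(0,T).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem_cvx}, $\xi_t(X_t)-\lambda X_t$ is a subgradient of the convex functional $\me-\frac\lambda2\|\cdot\|^2$ at $X_t$ for a.e. $t$, and it belongs to $L^2(0,T;L^2)$. The chain rule \cite[Lemme 3.3]{Bre} then shows that $\phi$ is absolutely continuous on $[0,T]$, with $\phi'=\lal\xi_t(X_t),\dot X_t\ral$. Testing \eqref{newton} with $\dot X_t$ gives
\[
\frac d{dt}\Big(\frac\e2K+\phi\Big)=-K-\e\beta\|\dot X_t-u^\e(X_t,t)\|^2\le -K .
\]

For $\tau\in[0,T]$, disintegrate an optimal plan between $\rho^\e(\tau)$ and $\mu$. On an extension of $\Omega$ this produces a random vector $Z^\tau$ with law $\mu$, such that $(X_\tau,Z^\tau)$ is optimal and $Z^\tau$ is conditionally independent of the path $X$ given $X_\tau$. Set $k_\tau(t):=\frac12\|X_t-Z^\tau\|^2$. Then $h\le k_\tau$, with equality at $t=\tau$, and
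\[
k_\tau''(t)=K(t)+\lal\ddot X_t,X_t-Z^\tau\ral\le K(t)+\|\ddot X_t\|\Big(\|X_t\|+\Big(\int|z|^2d\mu\Big)^{1/2}\Big).
\]
The right hand side is integrable and does not depend on $\tau$. Subtracting a second primitive of it from $h=\min_\tau k_\tau$ leaves a concave function. Hence the singular part of $h''$ is nonpositive, and it suffices to check \eqref{evi2} almost everywhere.

For a.e. $\tau$, the function $h$ has a second order Taylor expansion at $\tau$, the map $t\mapsto\dot X_t\in L^2$ is differentiable at $\tau$, and \eqref{newton} and \eqref{subgrad} hold at time $\tau$. Since $k_\tau-h$ has a minimum at $\tau$, we get $h'(\tau)=k_\tau'(\tau)$ and $h''(\tau)\le k_\tau''(\tau)$. Therefore, at time $\tau$,
\[
\e h''+h'\le\e K+\lal\xi_\tau(X_\tau),Z^\tau-X_\tau\ral+\e\beta\big\lal\dot X_\tau-\EE[\dot X_\tau\,|\,X_\tau],Z^\tau-X_\tau\big\ral .
\]
The last term vanishes by conditional independence. By \eqref{subgrad}, the middle term is at most $\me(\mu)-\phi-\lambda h$.
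\end{proof}

\subsection{A Lyapunov functional}
We now give the two solutions separate time variables and set
\[
h(t,s):=\frac12W_2^2(\rho^\e(t),\bar\rho(s)),\qquad(t,s)\in[0,T]\times[0,\infty).
\]
This function is locally Lipschitz. By Lemma \ref{lem_kin} and \eqref{speed}, it has right and left derivatives $q^+$ and $q^-$ in $t$, and they satisfy
\begin{equation}\label{qbound}
q^+\le q^-,\qquad|q^\pm(t,s)|\le\sqrt{K(t)}\sqrt{2h(t,s)} .
\end{equation}
For a function $F(t,s)$ we write
\[
\ma[F](t):=\frac1\e\int_t^\infty e^{-(s-t)/\e}F(t,s)\,ds,
\]
and $\ma[\psi]$ is the average of $\psi(s)$. By Proposition \ref{prop_gf}, all the functions averaged below are $\mathcal O((1+s)^2e^{2\ell s})$. The averages therefore converge, because $2\ell\le1/(2\e)$. For $0\le t<T$ define
\[
G:=\ma[h],\qquad g:=\sqrt{2G},\qquad Q:=\e\ma[q^+],\qquad L:=\frac12w^2+Q+\e\big(\phi-\ma[\psi]\big)+\frac{\e^2}2K .
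\]
The functional $L$ is the counterpart of \eqref{toy}. For a.e. $t$ define also
\begin{equation}\label{def_D}
\md(t):=\phi(t)-\psi(t)-\frac\lambda2w^2(t)+q^-(t,t)-\frac12(w^2)'(t).
\end{equation}

\begin{lemma}\label{lem_L}
For $0\le t_1<t_2<T$ we have
\begin{equation}\label{mono}
L(t_2)+\int_{t_1}^{t_2}\Big(\md+\frac\lambda2(w^2+g^2)\Big)dt\le L(t_1).
\end{equation}
Furthermore, almost everywhere,
\begin{equation}\label{Dlow}
\md\ge\max\Big\{0,\ \phi-\psi-\frac\lambda2w^2-Sw\Big\}
\end{equation}
and
\begin{equation}\label{Llow}
L\ge\frac12w^2+\e(G'-\ell G).
\end{equation}
\end{lemma}
\begin{proof}
{\bf Proof of \eqref{mono}.} Put $R(t,s):=\psi(s)-\phi(t)+\e K(t)-\lambda h(t,s)$. For each fixed $s$, inequality \eqref{evi2} with $\mu=\bar\rho(s)$ reads $\pa_t(\e e^{t/\e}\pa_th)\le e^{t/\e}R$. For $s>t_2$ we integrate it over $(t_1,t_2]$ and obtain
\[
e^{-(s-t_2)/\e}q^+(t_2,s)-e^{-(s-t_1)/\e}q^+(t_1,s)\le\frac1\e\int_{t_1}^{t_2}e^{-(s-t)/\e}R(t,s)\,dt .
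\]
For $t_1<s<t_2$ we integrate it over $(t_1,s)$ and obtain
\[
q^-(s,s)-e^{-(s-t_1)/\e}q^+(t_1,s)\le\frac1\e\int_{t_1}^{s}e^{-(s-t)/\e}R(t,s)\,dt .
\]
Integrating both inequalities in $s$, adding them, and using Fubini's theorem, we find
\[
Q(t_2)-Q(t_1)+\int_{t_1}^{t_2}q^-(t,t)\,dt\le\int_{t_1}^{t_2}\Big(\ma[\psi]-\phi+\e K-\frac\lambda2g^2\Big)dt .
\]
When $q^-(t,t)$ is replaced by its value from \eqref{def_D}, the terms in $\phi$ cancel:
\[
\Big[\frac12w^2+Q\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\Big(\md+\frac\lambda2(w^2+g^2)\Big)dt\le\int_{t_1}^{t_2}\big(\ma[\psi]-\psi+\e K\big)\,dt .
\]
Now $\ma[\psi]-\psi=\e\,\ma[\psi]'$, and $\e K\le-\e(\frac\e2K+\phi)'$ by \eqref{energy}. This gives \eqref{mono}.

\smallskip\noindent{\bf Proof of \eqref{Dlow}.} At a point where $w^2$ is differentiable,
\[
\frac12(w^2)'(t)=q^+(t,t)+\lim_{\delta\downarrow0}\frac{h(t+\delta,t+\delta)-h(t+\delta,t)}\delta .
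\]
Integrate \eqref{evi} over $(t,t+\delta)$ with $\mu=\rho^\e(t+\delta)$. Since $\phi$, $\psi$, and $h$ are continuous, the limit is at most $\phi-\psi-\frac\lambda2w^2$. By Proposition \ref{prop_gf} (ii) and (iii), it is also at most $Sw$. As $q^+\le q^-$, both bounds in \eqref{Dlow} follow.

\smallskip\noindent{\bf Proof of \eqref{Llow}.} The function $G$ is Lipschitz, and differentiating its definition from the right gives $\e G'=G-\frac12w^2+Q$. Integration by parts in $s$ and \eqref{evi} give
\[
G-\frac12w^2=\e\ma[\pa_sh]\le\e\big(\phi-\ma[\psi]-\lambda G\big).
\]
Hence $\e(G'+\lambda G)\le Q+\e(\phi-\ma[\psi])$, which implies \eqref{Llow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
By continuity of $w$, $K$, $\phi$, and $\psi$, and by Proposition \ref{prop_gf} (ii), it is enough to consider $t<T$. Set $\eta(t):=\e S(0)e^{\ell t}$, so that $\e S\le\eta$.

\smallskip\noindent{\bf Step 1 (Averages and the initial value).} For $s\ge t$ we have
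\[
\big|\sqrt{2h(t,s)}-w(t)\big|\le W_2(\bar\rho(t),\bar\rho(s))\le\e^{-1}\eta(t)\,(s-t)e^{\ell(s-t)} .
\]
Since $4\e\ell\le1$,
\[
\ma\big[(s-t)e^{\ell(s-t)}\big]=\frac\e{(1-\e\ell)^2}\le2\e,\qquad\ma\big[(s-t)^2e^{2\ell(s-t)}\big]=\frac{2\e^2}{(1-2\e\ell)^3}\le16\e^2 .
\]
The inequalities of Minkowski and Jensen then yield
\begin{equation}\label{gw}
g\le w+4\eta,\qquad w\le g+2\eta,\qquad\ma\big[\sqrt{2h}\big]\le w+2\eta .
\end{equation}
Also, $\psi(0)-\ma[\psi](0)=\e\ma[S^2](0)\le2\e S(0)^2$. Put
\[
a_0:=w(0)+\e\sqrt{K(0)}+\sqrt{2\e(\phi(0)-\psi(0))_+}.
\]
Using \eqref{qbound} and \eqref{gw}, and evaluating everything at $t=0$, we get
\[
L(0)\le\frac12w^2+\e\sqrt K(w+2\eta)+\e(\phi-\psi)_++2\eta^2+\frac{\e^2}2K\le\frac12\big(a_0+2\eta(0)\big)^2 .
\]

\smallskip\noindent{\bf Step 2 (A barrier).} Fix $a>a_0$ and define
\[
b(t):=e^{\ell t}\big(a+(4+17\ell t)\eta(0)\big),\qquad M(t):=L(0)+\frac\ell2\int_0^t(w^2+g^2)\,dr .
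\]
Then $b\ge4\eta$ and $M(0)<\frac12b(0)^2$. By \eqref{mono},
\begin{equation}\label{LM}
L(t)+\int_0^t\Big(\md+\frac{\lambda_+}2w^2\Big)dr\le M(t).
\end{equation}
Let $[0,t_*]\subset[0,T]$ be the largest interval on which $M\le\frac12b^2$.

At points of this interval where $g>b+4\eta$, we have $w>b$ by \eqref{gw}. At almost all such points, \eqref{Llow} and \eqref{LM} give $G'\le\ell G$, and so $(e^{-\ell t}g)'\le0$. On the other hand, $e^{-\ell t}(b+4\eta)$ is nondecreasing, and $g(0)\le b(0)+4\eta(0)$. It follows that
\begin{equation}\label{barrier}
g\le b+4\eta\quad\mbox{and}\quad w\le b+6\eta\quad\mbox{on }[0,t_*].
\end{equation}
Using $\eta\le b/4$, we deduce that on $[0,t_*]$,
\[
M'\le\ell\big(b^2+10b\eta+26\eta^2\big)\le\ell\big(b^2+17b\eta\big)=\frac12(b^2)' .
\]
Thus $M(t_*)<\frac12b(t_*)^2$, which forces $t_*=T$. Letting $a\downarrow a_0$ in \eqref{barrier} proves \eqref{est_w}.

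\smallskip\noindent{\bf Step 3 (The remaining terms).} Take $a=a_0$ and $\Gamma:=b+6\eta$. Then $w,g,\eta\le\Gamma$ and $M\le\frac12\Gamma^2$, while $\Gamma^2\le C(1+\ell t)^2e^{2\ell t}N(0)$. By \eqref{qbound}, $|Q|\le\e\sqrt K\,g\le\frac{\e^2}4K+g^2$. Since $\psi$ is nonincreasing, $\ma[\psi]\le\psi$. Hence
\[
L\ge\frac12w^2+\frac{\e^2}4K+\e(\phi-\psi)-\Gamma^2 .
\]
By \eqref{slope}, $\e(\psi-\phi)\le\eta w+w^2/8\le2\Gamma^2$, so that $\e(\phi-\psi)\ge\e|\phi-\psi|-4\Gamma^2$. Inserting these bounds into \eqref{LM} gives \eqref{est_N}.
\end{proof}

\begin{remark}\label{rmk_metric}
This subsection used only \eqref{slope}, Proposition \ref{prop_gf}, \eqref{speed}, Lemma \ref{lem_kin}, and the absolute continuity of $K$. Apart from the mention of $\bar u$, which played no role, these are statements about distances and energies. Proposition \ref{prop_main} therefore holds in any metric space in which they are available.
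\end{remark}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_phase}: Large friction limit}\label{sec_lim}

We keep the notation of Section \ref{sec_est}.

\subsection{Estimate on the spatial densities}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume $S_0<\infty$. By Proposition \ref{prop_gf} (i) and the triangle inequality, it suffices to treat $\bar\rho_0=\rho^\e_0$. In that case \eqref{main} is \eqref{est_w}.

Now let $\lambda>0$ and $\e\lambda\le1$, and let $C$ denote absolute constants. Proposition \ref{prop_main}, started at time $t_0$, gives
\begin{equation}\label{restart}
N(t)+\int_{t_0}^t(\md+\lambda w^2)\,dr\le CN(t_0)\quad\mbox{for }0\le t_0\le t\le T .
\end{equation}
We claim that $\lambda\int_{t_0}^tN\,dr\le CN(t_0)$. The term $w^2$ in $N$ is covered by \eqref{restart}. Proposition \ref{prop_gf} (ii) gives $\lambda\e^2\int_{t_0}^tS^2\,dr\le\frac12N(t_0)$. By \eqref{slope} and \eqref{Dlow}, $|\phi-\psi|\le\md+\frac\lambda2w^2+Sw$, and therefore
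\[
\lambda\e|\phi-\psi|\le\md+\lambda w^2+\lambda\e^2S^2 .
\]
Finally, \eqref{energy} and Proposition \ref{prop_gf} (iii) yield
\[
\lambda\e^2\int_{t_0}^tK\,dr\le\lambda\e^2\Big(\frac\e2K(t_0)+\phi(t_0)-\phi(t)\Big)\le N(t_0)+N(t)+\lambda\e^2\int_{t_0}^tS^2\,dr\le CN(t_0).
\]
This proves the claim.

Since $N(t)\le CN(r)$ for $r\le t$ by \eqref{restart}, the claim implies $\lambda(t-t_0)N(t)\le C_1N(t_0)$ with $C_1$ absolute. Thus $N$ is at least halved over each time interval of length $2C_1/\lambda$. Together with \eqref{restart}, this gives $N(t)\le Ce^{-2c\lambda t}N(0)$. As $N(0)=\e^2(K_0+S_0^2)$, we obtain \eqref{decay}.
\end{proof}

Initial data of infinite slope are also covered.

\begin{corollary}\label{cor_en}
In the setting of Theorem \ref{thm_main}, let $\rho_0^\e=\bar\rho_0$ be independent of $\e$, and set $\delta_\e:=\me(\bar\rho_0)-\me(\bar\rho(\e))$. Then $\delta_\e\to0$ as $\e\to0$, and with an absolute constant $C$,
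\[
W_2(\rho^\e(t),\bar\rho(t))\le C(1+\ell t)e^{\ell t}\big(\sqrt{\e\delta_\e}+\e\sqrt{K_0}\big).
\]
\end{corollary}
\begin{proof}
The energy of $\bar\rho_0$ is finite by Lemma \ref{lem_kin}. Proposition \ref{prop_gf} gives $\delta_\e=\int_0^\e S^2ds\to0$, together with
\[
\e S(\e)^2\le e^{2\ell\e}\delta_\e\quad\mbox{and}\quad W_2(\bar\rho(t+\e),\bar\rho(t))\le e^{\ell t}\sqrt{\e\delta_\e}.
\]
It remains to apply \eqref{est_w} to the solution $t\mapsto\bar\rho(t+\e)$.
\end{proof}

\subsection{Estimate in phase space}
Let $\bar\rho_0$ have finite slope. The superposition principle gives a process $Y\in H^1(0,T;L^2)$ such that $Y_t$ has law $\bar\rho(t)$ and $\dot Y_t=\bar u(Y_t,t)$.

\begin{lemma}\label{lem_tot}
For a.e. $t\in(0,T)$, the following holds on every probability space that carries a copy of $Y$. For all $Z\in L^2$,
\begin{equation}\label{total}
\me(Z)\ge\psi(t)-\lal\dot Y_t,Z-Y_t\ral+\frac\lambda2\|Z-Y_t\|^2 .
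\end{equation}
If the space also carries a copy of $X$, and $(X_t,Y_t)$ is an optimal coupling, then
\begin{equation}\label{Dcoup}
\phi(t)-\psi(t)+\lal\dot Y_t,X_t-Y_t\ral\le\md(t)+\frac\lambda2w^2(t).
\end{equation}
\end{lemma}
\begin{proof}
Take $t$ at which $w^2$, $\psi$, and $Y$ are differentiable, the last in $L^2$, and at which $\|\dot Y_t\|=S(t)$ and $\psi'(t)=-S(t)^2$. The $L^2$ distance dominates the $W_2$ distance between the laws, so the slope of $\me$ on $L^2$ at $Y_t$ is at most $S(t)$. For a convex, lower semicontinuous functional on a Hilbert space, a finite slope is the norm of a subgradient \cite[Proposition 1.4.4]{AGS}. Applying this to $\me-\frac\lambda2\|\cdot-Y_t\|^2$, we find $\zeta$ with $\|\zeta\|\le S(t)$ and
\[
\me(Z)\ge\psi(t)+\lal\zeta,Z-Y_t\ral+\frac\lambda2\|Z-Y_t\|^2\quad\mbox{for all }Z .
\]
Choosing $Z=Y_{t\pm\delta}$ and letting $\delta\to0$ gives $\lal\zeta,\dot Y_t\ral=-S(t)^2$. Hence $\|\zeta+\dot Y_t\|^2\le0$, which proves \eqref{total}.

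The functions $r\mapsto\|X_r-Y_r\|^2-w^2(r)$ and $r\mapsto\frac12\|X_r-Y_t\|^2-h(r,t)$ are nonnegative and vanish at $r=t$. Therefore
\[
\frac12(w^2)'(t)=\lal\dot X_t-\dot Y_t,X_t-Y_t\ral\quad\mbox{and}\quad\lal\dot X_t,X_t-Y_t\ral\le q^-(t,t).
\]
Substituting these into \eqref{def_D} gives \eqref{Dcoup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_phase}]
By \eqref{slope}, $|\phi(0)-\psi(0)|\le C\e$, and so $N(0)\le C\e^2$. Then \eqref{est_N} gives, on $[0,T]$,
\begin{equation}\label{bounds}
w+|\phi-\psi|\le C\e,\qquad K+S^2\le C,\qquad\int_0^T\md\,dt\le C\e^2 .
\end{equation}
This proves the bound on the energies. It also shows that $\phi$ and $\psi$ oscillate by at most $C\e$ on intervals of length $\e$, and that $P(r):=W_2^2(f^\e(r),\bar f(r))\le C$ for a.e. $r$.

Fix $t\in(0,T-\e)$ as in Lemma \ref{lem_tot}. Glue the processes $X$ and $Y$ along an optimal plan at time $t$, and set $U:=\dot Y_t$. By \eqref{bounds}, $\|X_r-Y_t\|+\|Y_r-Y_t\|\le C\e$ for $r\in[t,t+\e]$. Applying \eqref{total} with $Z=Y_{t+\e}$, and then with $Z=X_{t+\e}$ together with \eqref{Dcoup}, we obtain
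\begin{align*}
-\lal U,Y_{t+\e}-Y_t\ral&\le\psi(t+\e)-\psi(t)+C\e^2,\\
-\lal U,X_{t+\e}-X_t\ral&\le\phi(t+\e)-\phi(t)+\md(t)+C\e^2 .
\end{align*}
For a.e. $r\in[t,t+\e]$, the pair $(X_r,\dot X_r)$, $(Y_r,\dot Y_r)$ couples $f^\e(r)$ with $\bar f(r)$. Hence
\[
P(r)\le C\e^2+2\|\dot X_r-U\|^2+2\|\dot Y_r-U\|^2 .
\]
Expanding the squares and integrating in $r$ yields
\[
\frac12\int_t^{t+\e}P\,dr\le\int_t^{t+\e}(K+S^2)\,dr+2\e S(t)^2+2\big[\phi+\psi\big]_t^{t+\e}+2\md(t)+C\e^2 .
\]
We divide by $\e$ and integrate over $t\in(0,T-\e)$. By \eqref{bounds} and the oscillation bound,
\[
\frac12\int_\e^{T-\e}P\,dr\le\int_0^T(K+3S^2)\,dt+2\big[\phi+\psi\big]_0^T+C\e .
\]
Now $\int_0^TK\,dt\le-[\phi]_0^T+C\e$ by \eqref{energy}, and $\int_0^TS^2\,dt=-[\psi]_0^T$. So the right hand side is at most $[\phi-\psi]_0^T+C\e\le C\e$. The intervals $(0,\e)$ and $(T-\e,T)$ contribute at most $C\e$, because $P\le C$.
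\end{proof}

\subsection{Repulsive singularities in one dimension}
The next statement includes $W=-|x|^a$ with $0<a\le1$, and $W=e^{-|x|}$. It rests on the well known convexity of such energies along monotone couplings; see, for instance, \cite{CFP}.

\begin{proposition}\label{prop_1d}
Let $d=1$. In {\bf(H)}, require of $W$ only that it be even and continuous, and that $W-c_Wx^2/2$ be convex on $[0,\infty)$. Then Theorem \ref{thm_main} holds for every solution such that $\rho^\e(t)$ has no atoms for a.e. $t$.
\end{proposition}
\begin{proof}
Quantile functions identify $\PP(\R)$ isometrically with the closed convex cone of nondecreasing functions $\mathsf X\in L^2(0,1)$. On this cone the interaction energy equals $\iint_{z>z'}W(\mathsf X(z)-\mathsf X(z'))\,dzdz'$, which involves $W$ only on $[0,\infty)$. The proof of Lemma \ref{lem_cvx} thus shows that $\me$, extended by $+\infty$ outside the cone, is lower semicontinuous and $\lambda$-convex. Hence \eqref{slope} and Proposition \ref{prop_gf} hold.

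If $(X,Z)$ is an optimal coupling and the law of $X$ has no atoms, then almost surely $X\ne X'$ and $(X-X')(Z-Z')\ge0$. So \eqref{subgrad} holds for optimal couplings, which is all that the proof of \eqref{evi2} uses. To get \eqref{energy}, we apply the chain rule to the quantile function $\mathsf X_t$ of $\rho^\e(t)$. Its time derivative is $u^\e(\mathsf X_t,t)$ by \cite[Proposition 8.4.6]{AGS}, since in one dimension every $L^2$ field is tangent. This again gives $\phi'=\int\xi_tu^\e\,d\rho^\e=\lal\xi_t(X_t),\dot X_t\ral$. By Remark \ref{rmk_metric}, Proposition \ref{prop_main} holds, and the proof of Theorem \ref{thm_main} is unchanged.
\end{proof}

\section{Optimality of the estimates}\label{sec_opt}

\subsection{The rates}
With a quadratic confinement, the rates are attained for every interaction potential and every alignment strength.

\begin{proposition}\label{prop_low}
Let $V=c_V|x|^2/2$, and let $W$ satisfy {\bf(H)}. Let $f_0^\e=f_0$ be independent of $\e$, and let $\bar\rho_0$ be its spatial marginal, assumed to have finite slope. Set $m_0:=\int x\,df_0$ and $p_0:=\int v\,df_0$. Then for $t\in(0,T]$,
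\begin{align*}
\liminf_{\e\to0}\frac1\e W_2(\rho^\e(t),\bar\rho(t))&\ge e^{-c_Vt}\big|p_0+c_Vm_0-c_V^2tm_0\big|,\\
\liminf_{\e\to0}\frac1\e\int_0^TW_2^2(f^\e(r),\bar f(r))\,dr&\ge\frac12|p_0+c_Vm_0|^2 .
\end{align*}
\end{proposition}
\begin{proof}
Let $m^\e$ and $\bar m$ be the means of $\rho^\e$ and $\bar\rho$. Taking expectations in \eqref{newton} gives $\e\ddot m^\e+\dot m^\e+c_Vm^\e=0$. Testing \eqref{total} with translates of $Y_t$ gives $\dot{\bar m}=-c_V\bar m$. The characteristic roots of the first equation are $r_1=-c_V-\e c_V^2+\mathcal O(\e^2)$ and $r_2=-1/\e+\mathcal O(1)$. Hence $m^\e=A_1e^{r_1t}+A_2e^{r_2t}$, where
\[
A_2=-\e(p_0+c_Vm_0)+\mathcal O(\e^2),\qquad A_1=m_0-A_2 .
\]
For fixed $t>0$ it follows that
\[
m^\e(t)-\bar m(t)=\e e^{-c_Vt}\big(p_0+c_Vm_0-c_V^2tm_0\big)+\mathcal O(\e^2).
\]
Moreover, $\dot m^\e-\dot{\bar m}=(p_0+c_Vm_0)e^{r_2t}+\mathcal O(\e)$ uniformly on $[0,T]$. Since $W_2$ dominates the distance between means, both claims follow.
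\end{proof}

For example, take $W=0$, $c_V=-\ell<0$, and $f_0=\delta_{(m_0,p_0)}$ with $p_0$ a nonpositive multiple of $m_0$. Then $S_0=\ell|m_0|$, and the first lower bound equals $e^{\ell t}(\sqrt{K_0}+(1+\ell t)S_0)$. So only the numbers $10$ and $17$ in \eqref{main} could be improved.

\subsection{The assumptions}
We first show that semiconvexity cannot be traded for H\"older continuity of the force.

\begin{proposition}
Let $d=1$, $W=0$, $\beta=0$, and $V=-|x|^{1+\alpha}/(1+\alpha)$ with $0<\alpha<1$. Let $f_0$ be a smooth probability density with compact support in $\R\times[1,2]$, whose spatial density $\bar\rho_0$ satisfies $\bar\rho_0\ge c_0>0$ on $[-1,0]$. Then \eqref{agg} has a unique distributional solution $\bar\rho\in\mathcal C([0,T];\PP(\R))$ with datum $\bar\rho_0$. If $\e^\alpha\le1/10$, every solution of \eqref{kin} with datum $f_0$ satisfies
\[
W_2(\rho^\e(t),\bar\rho(t))\ge\frac{\sqrt{c_0\e}}2\,\big((1-\alpha)t\big)^{1/(1-\alpha)}\quad\mbox{for }\e\le t\le T .
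\]
\end{proposition}
\begin{proof}
A solution of $\dot y=\operatorname{sgn}(y)|y|^\alpha$ with $y(0)\ne0$ keeps its sign and satisfies $|y(t)|^{1-\alpha}=|y(0)|^{1-\alpha}+(1-\alpha)t$. By the superposition principle, $\bar\rho$ is the push-forward of $\bar\rho_0$ by this flow. Thus $\bar\rho(t)$ gives no mass to $(-r_t,r_t)$, where $r_t:=((1-\alpha)t)^{1/(1-\alpha)}$, and its mass on $[0,\infty)$ is constant in time.

The kinetic paths solve $\e\ddot X+\dot X=\operatorname{sgn}(X)|X|^\alpha$ with $\dot X_0\ge1$. Once $X\ge0$ and $\dot X>0$, this persists, because $e^{t/\e}\dot X$ is nondecreasing while $X\ge0$. Suppose that $-\e/4\le X_0<0$. As long as $t\le\e$ and $X_t\in[-\e/4,0]$, we have $\dot X_t\ge e^{-t/\e}-\e^\alpha>1/4$. So the path reaches $0$ before time $\e$ with positive velocity.

Consequently, for $t\ge\e$ the mass of $\rho^\e(t)$ on $[0,\infty)$ exceeds that of $\bar\rho(t)$ by at least $c_0\e/4$. Every coupling moves this excess over a distance of at least $r_t$.
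\end{proof}

Next, a bound on the initial energy cannot replace the bound on the slope.

\begin{proposition}
Let $d=1$, $W=0$, $\beta=0$, and $V=(x_-)^4$. Take $f_0=(1-n^{-4})\delta_{(0,0)}+n^{-4}\delta_{(-n,0)}$, and let $\bar\rho_0$ be its spatial marginal, so that $K_0=0$ and $\me(\bar\rho_0)=1$. Then for fixed $\e,t>0$,
\[
\liminf_{n\to\infty}W_2(\rho^\e(t),\bar\rho(t))\ge\sqrt{2\e}\,\big(1-e^{-t/\e}\big).
\]
\end{proposition}
\begin{proof}
Write the path that starts at $-n$ as $X_t=nz(nt/\sqrt\e)$. Then
\[
z''+\frac{z'}{n\sqrt\e}=4(z_-)^3,\qquad z(0)=-1,\quad z'(0)=0 .
\]
As $n\to\infty$, $z$ converges in $\mathcal C^1_{\rm loc}$ to the undamped solution, which crosses $0$ in finite time with speed $\sqrt2$. Hence $X$ crosses $0$ at a time $o(1)$ with speed $(1+o(1))n^2\sqrt{2/\e}$. After that it feels only the friction, so $X_t=(1+o(1))n^2\sqrt{2\e}\,(1-e^{-t/\e})$. This path carries mass $n^{-4}$, whereas $\bar\rho(t)$ is supported in $(-\infty,0]$.
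\end{proof}

\section{Well-posedness of equations \eqref{kin} and \eqref{agg}}\label{sec_wp}

\subsection{Solutions to the equation \eqref{kin}}
Our estimates apply to every solution in the sense of Definition \ref{def_sol}, and they do not use uniqueness. We do not prove existence under {\bf(H)} alone, but we recall the following result.

Let $V=|x|^2/2$, and let $W$ be even and bounded below with $\nabla W\in L^\infty$. Then \cite[Theorem 4.1]{CC20} provides, for each $T>0$ and each nonnegative $f_0\in L^1\cap L^\infty$ with finite kinetic and potential energy, a weak solution in $L^\infty(0,T;L^1\cap L^\infty)$ with bounded second moments. It has a narrowly continuous representative by \cite[Lemma 8.1.2]{AGS}, which satisfies Definition \ref{def_sol}. This covers the pointy potentials $W=|x|$ and $W=1-e^{-|x|}$.

Definition \ref{def_sol} also includes singular measures. For $\beta=0$ it contains the empirical measures of the underlying particle system, and the constants in Theorem \ref{thm_main} do not depend on the number of particles. It also contains the monokinetic measures carried by classical solutions of the damped pressureless Euler system that have the required integrability.

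\subsection{Solutions to the equation \eqref{agg}}
Proposition \ref{prop_gf} gives a unique global gradient flow for every datum in $\PP(\R^d)$. Suppose that $\bar\rho\in\mathcal C([0,T];\PP(\R^d))$ is any distributional solution of \eqref{agg} with $|\nabla V|+|\nabla W|\star\bar\rho\in L^2(d\bar\rho\,dt)$, and let $Y$ be a superposition process for it. For a.e. $t$, gluing as in Lemma \ref{lem_kin} gives
\[
\frac12\frac d{dt}W_2^2(\bar\rho(t),\mu)=\big\lal(\nabla V+\nabla W\star\bar\rho(t))(Y_t),Z-Y_t\big\ral,
\]
where $Z$ has law $\mu$ and $(Y_t,Z)$ is optimal. Then \eqref{subgrad} implies \eqref{evi}, so $\bar\rho$ is the gradient flow. In particular, the solutions of \eqref{agg} considered in \cite{CC20} are the ones in Theorem \ref{thm_main}.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

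\bibitem{Bre} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CC20} J. A. Carrillo and Y.-P. Choi, Quantitative error estimates for the large friction limit of Vlasov equation with nonlocal forces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 37 (2020), 925--954; arXiv:1901.07204.

\bibitem{CC21} J. A. Carrillo and Y.-P. Choi, Mean-field limits: from particle descriptions to macroscopic equations, Arch. Ration. Mech. Anal., 241 (2021), 1529--1573.

\bibitem{CCT} J. A. Carrillo, Y.-P. Choi, and O. Tse, Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces, Commun. Math. Phys., 365 (2019), 329--361.

\bibitem{CDFLS} J. A. Carrillo, M. Di Francesco, A. Figalli, T. Laurent, and D. Slep\v{c}ev, Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations, Duke Math. J., 156 (2011), 229--271.

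\bibitem{CFP} J. A. Carrillo, L. C. F. Ferreira, and J. C. Precioso, A mass-transportation approach to a one dimensional fluid mechanics model with nonlocal velocity, Adv. Math., 231 (2012), 306--327.

\bibitem{CSS} G. Cavagnari, G. Savar\'e, and G. E. Sodini, A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces, arXiv:2305.05211.

\bibitem{CH} R. Chill and A. Haraux, An optimal estimate for the time singular limit of an abstract wave equation, Funkcial. Ekvac., 47 (2004), 277--290.

\bibitem{Choi} Y.-P. Choi, Large friction limit of pressureless Euler equations with nonlocal forces, J. Differential Equations, 299 (2021), 196--228; arXiv:2002.01691.

\bibitem{CJ} Y.-P. Choi and J. Jung, Modulated energy estimates for singular kernels and their applications to asymptotic analyses for kinetic equations, arXiv:2112.12374.

\bibitem{FLTV} B. Fabr\`eges, F. Lagouti\`ere, S. Tran Tien, and N. Vauchelet, Relaxation limit of the aggregation equation with pointy potential, arXiv:2105.13820.

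\bibitem{FS} R. C. Fetecau and W. Sun, First-order aggregation models and zero inertia limits, J. Differential Equations, 259 (2015), 6774--6802.

\bibitem{FST} R. C. Fetecau, W. Sun, and C. Tan, First-order aggregation models with alignment, Physica D, 325 (2016), 146--163.

\bibitem{FKS} M. Fornasier, J. Klemenc, and A. Scagliotti, A Lions lift framework for gradient and Newtonian evolutions in Wasserstein spaces, arXiv:2611.24761.

\bibitem{Jab} P.-E. Jabin, Macroscopic limit of Vlasov type equations with friction, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 17 (2000), 651--672.

\bibitem{KMT} T. K. Karper, A. Mellet, and K. Trivisa, Existence of weak solutions to kinetic flocking models, SIAM J. Math. Anal., 45 (2013), 215--243.

\bibitem{MS} M. Muratori and G. Savar\'e, Gradient flows and evolution variational inequalities in metric spaces. I: Structural properties, J. Funct. Anal., 278 (2020), 108347.

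\bibitem{NSV} R. H. Nochetto, G. Savar\'e, and C. Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, Comm. Pure Appl. Math., 53 (2000), 525--589.

\bibitem{RSSS} R. Rossi, G. Savar\'e, A. Segatti, and U. Stefanelli, Weighted energy-dissipation principle for gradient flows in metric spaces, J. Math. Pures Appl., 127 (2019), 1--66.

\bibitem{Rul} J. Rulla, Error analysis for implicit approximations to solutions to Cauchy problems, SIAM J. Numer. Anal., 33 (1996), 68--87.

\end{thebibliography}

\end{document}
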